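\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tk}{\widetilde k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{On the asymptotic formula for small cardiac ischemias:\\ a short proof by correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the asymptotic formula of Beretta, Cavaterra, Cerutti, Manzoni and Ratti for the nonlinear, time-dependent monodomain equation. The formula describes how the boundary potential is perturbed by an inhomogeneity $\omega_\e$ of small measure and arbitrary shape. We divide the perturbation by $|\omega_\e|^{1/2}$, subtract a combination of three stationary correctors, and show that the remainder is small by the basic energy inequality and Rellich's theorem. This one estimate replaces the parabolic duality argument, the elliptic duality argument and the reciprocity identity of the original proof. We obtain the full statement, with the same measure and the same polarization tensor, under weaker assumptions on the domain and on the initial datum.
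\end{abstract}

\section{Introduction}

The electrical activity of the myocardium is commonly described by reaction-diffusion equations, among which the monodomain equation is one of the simplest \cite{CPS}. An ischemic region enters this model as a portion of tissue where the conductivity drops and the ionic current is switched off. Locating it from the potential recorded on the heart surface is an inverse boundary value problem. When the region is small, reconstruction methods can be built on the first order term in the expansion of the data with respect to its volume.

Expansions of this kind originate in impedance imaging (see, e.g., \cite{FV,AK}). For the linear conductivity equation, Capdeboscq and Vogelius \cite{CV} obtained a formula valid for inclusions of any shape, later extended to unbounded contrasts in \cite{CO}. In cardiac electrophysiology, a stationary semilinear model was treated in \cite{BCMP}, the time-dependent equation in \cite{BCCMR}, and a system with a recovery variable in \cite{BCR}.

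Here we are concerned with the main result of Beretta, Cavaterra, Cerutti, Manzoni and Ratti \cite[Theorem 5.1]{BCCMR}. Its proof follows the scheme of \cite{CV}. The difference between the perturbed potential $u^\e$ and the background potential $u$ is first shown to be $O(|\omega_\e|^{1/2})$ in the energy norm. This bound is improved in $L^2$ by a duality argument, which requires parabolic $W^{2,1}_2$ regularity up to the boundary and interpolation inequalities. The analogous improvement for some stationary auxiliary functions is quoted from \cite{CV}. The two families are then linked by a reciprocity identity, and the existence and symmetry of the polarization tensor are again quoted from \cite{CV}. Duality estimates play the same role in the later works \cite{BCR,CO}.

We show that the two duality arguments and the reciprocity identity can be dropped. After division by $|\omega_\e|^{1/2}$, the perturbation is driven by the function $|\omega_\e|^{-1/2}\chi_{\omega_\e}$, which has norm one in $L^2(\Omega)$ and tends weakly to zero. By Rellich's theorem, the stationary correctors that it generates tend to zero in $L^2(\Omega)$, and their fluxes tend to zero in the dual of $H^1(\Omega)$. This is enough to subtract the correctors from the perturbation and to control the remainder by the energy inequality. The resulting estimate identifies $\nabla u^\e$ inside the inclusion and, at the same time, makes the nonlinear terms negligible. The formula then follows from Green's identity.

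The ingredients have well-known precedents. Multiplying correctors by a smooth approximation of the limit gradient, and integrating by parts against a divergence-free flux, are devices of homogenization theory; see Murat and Tartar \cite{MT} and, for the heat equation, Brahim-Otsmane, Francfort and Murat \cite{BFM}. Convergence of rescaled perturbations has been used to simplify the computation of topological derivatives, for dilations of a fixed shape, in \cite{S,GS}. The correctors, the limit measure and the construction of the tensor are those of \cite{CV}. Our contribution is to apply the homogenization argument at the scale $|\omega_\e|^{1/2}$, where it covers arbitrary inclusions, time dependence and the nonlinearity in one step. No result of \cite{BCCMR} or \cite{CV} is used in the proofs, which rely only on textbook facts.

The rest of the paper has the following structure. Section 2 introduces the model, and Section 3 collects the standard properties of its solutions. Section 4 contains the corrector estimate. The asymptotic formula is stated and proved in Section 5, and Section 6 offers some final comments. For completeness, a classical interior regularity property is proved in the Appendix, Section 7.

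\section{The monodomain model with a small inhomogeneity}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\n$, let $T>0$ and set $Q=\Omega\times(0,T)$. As in \cite{BCCMR}, the membrane capacitance and the surface-to-volume ratio are normalized to one. The potential of the healthy tissue solves the background problem
\begin{equation}\label{P0}
\begin{cases}
u_t-k_0\Delta u+f(u)=0 & \text{in } Q,\\
\partial u/\partial\n=0 & \text{on } \partial\Omega\times(0,T),\\
u(0)=u_0 & \text{in }\Omega,
\end{cases}
\end{equation}
where $k_0>0$ is constant and
\begin{equation}\label{Hf}
f(s)=A^2(s-u_1)(s-u_2)(s-u_3),\qquad A>0,\quad u_1<u_2<u_3,
\end{equation}
\begin{equation}\label{Hu}
u_0\in C^2(\overline\Omega),\qquad u_1\le u_0\le u_3 .
\end{equation}
We denote by $M_1$ and $M_2$ the maxima of $|f|$ and $|f'|$ on $[u_1,u_3]$.

The inhomogeneities are measurable sets $\omega_\e$ such that, for a fixed compact set $K_0\subset\Omega$,
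\begin{equation}\label{Hom}
\omega_\e\subset K_0,\qquad |\omega_\e|>0,\qquad \lim_{\e\to0}|\omega_\e|=0 .
\end{equation}
Writing $\chi_\e$ for the characteristic function of $\omega_\e$, we set
\begin{equation}\label{Hk}
k_\e=k_0-\tk\chi_\e,\qquad \tk=k_0-k_1,\qquad 0<k_1<k_0 .
\end{equation}
The perturbed potential solves
\begin{equation}\label{Pe}
\begin{cases}
u^\e_t-{\rm div}(k_\e\nabla u^\e)+(1-\chi_\e)f(u^\e)=0 & \text{in } Q,\\
\partial u^\e/\partial\n=0 & \text{on } \partial\Omega\times(0,T),\\
u^\e(0)=u_0 & \text{in }\Omega .
\end{cases}
\end{equation}
These assumptions are implied by those of \cite{BCCMR}, where in addition $\Omega$ and $u_0$ are of class $C^{2+\alpha}$ and $\partial u_0/\partial\n=0$.

\section{Well posedness of the direct problems}

Let $V=H^1(\Omega)$, let $\langle\cdot,\cdot\rangle$ be the pairing between $V'$ and $V$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. By Rellich's theorem and duality, both embeddings $V\subset L^2(\Omega)\subset V'$ are compact. We set
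\[
\W=\{y\in L^2(0,T;V):\ y_t\in L^2(0,T;V')\},\qquad
\|y\|_E=\|y\|_{L^\infty(0,T;L^2(\Omega))}+\|y\|_{L^2(0,T;V)} .
\]
We recall the basic linear theory (see \cite[Ch.~XVIII]{DL}). One has $\W\subset C([0,T];L^2(\Omega))$, and $\frac{d}{dt}\int_\Omega yz=\langle y_t,z\rangle+\langle z_t,y\rangle$ for $y,z\in\W$. Given $p\in L^\infty(Q)$, $F\in L^2(0,T;V')$ and an initial value in $L^2(\Omega)$, there is exactly one $r\in\W$ which takes this value and satisfies, for a.e.\ $t$,
\begin{equation}\label{lin}
\langle r_t,v\rangle+\int_\Omega k_\e\nabla r\cdot\nabla v+\int_\Omega p\,rv=\langle F,v\rangle\qquad\forall\,v\in V .
\end{equation}
The choice $v=r$ and Gronwall's lemma give the energy inequality
\begin{equation}\label{energy}
\|r\|_E\le C\big(\|r(0)\|+\|F\|_{L^2(0,T;V')}\big),
\end{equation}
where $C$ depends only on $k_1$, $T$ and an upper bound for $|p|$.

By a solution of \eqref{Pe} we mean a function $u^\e\in\W\cap L^\infty(Q)$ with $u^\e(0)=u_0$ such that, for a.e.\ $t$,
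\begin{equation}\label{weak}
\langle u^\e_t,v\rangle+\int_\Omega k_\e\nabla u^\e\cdot\nabla v+\int_\Omega(1-\chi_\e)f(u^\e)v=0\qquad\forall\,v\in V .
\end{equation}
Problem \eqref{P0} is the case $\chi_\e=0$. The solutions considered in \cite{BCCMR} are solutions in this sense.

\begin{proposition}\label{wp}
Assume \eqref{Hf}--\eqref{Hk}. Each of the problems \eqref{P0} and \eqref{Pe} has a unique solution, and $u_1\le u,u^\e\le u_3$ a.e.\ in $Q$.
\end{proposition}

\begin{proof}
Let $\hat f=f$ on $[u_1,u_3]$ and $\hat f=0$ elsewhere. Since $\hat f$ is globally Lipschitz, \eqref{energy} and the usual Picard iteration in $C([0,T];L^2(\Omega))$ give a function $u^\e\in\W$ with $u^\e(0)=u_0$ that satisfies \eqref{weak} with $\hat f$ in place of $f$. For $v=(u^\e-u_3)^+$ and for $v=(u_1-u^\e)^+$ we have $\hat f(u^\e)v=0$, hence $\frac{d}{dt}\|v\|^2\le0$, and $v(0)=0$. Thus $u_1\le u^\e\le u_3$ and $\hat f(u^\e)=f(u^\e)$. The difference of two solutions satisfies \eqref{lin} with bounded $p$ and zero data, so it vanishes. The same argument applies to \eqref{P0}.
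\end{proof}

The only regularity we need is the following classical property of the heat operator with constant coefficients (cf.\ \cite[Ch.~III]{LSU}). A short proof is given in the Appendix.

\begin{proposition}\label{reg}
Let $c,g\in L^\infty(Q)$, and let $y\in\W$ satisfy $y(0)=0$ and $y_t-k_0\Delta y+cy=g$ in the sense of distributions in $Q$. Then $y$ and $\nabla y$ are continuous on $\Omega\times[0,T]$.
\end{proposition}

Taking $y=u-u_0$, $c=0$ and $g=k_0\Delta u_0-f(u)$, we see that $u$ and $\nabla u$ are continuous on $K_0\times[0,T]$.

\section{Energy estimate for the corrected difference}

We work with the normalized functions
\[
h_\e=|\omega_\e|^{-1/2}\chi_\e,\qquad w_\e=|\omega_\e|^{-1/2}(u^\e-u),
\]
so that $\|h_\e\|=1$. Subtracting the weak formulations of \eqref{Pe} and \eqref{P0}, we find $w_\e(0)=0$ and
\begin{equation}\label{eqw}
\langle \partial_tw_\e,v\rangle+\int_\Omega k_\e\nabla w_\e\cdot\nabla v+\int_\Omega p_\e w_\e v
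=\int_\Omega h_\e\big(\tk\nabla u\cdot\nabla v+f(u)v\big)\qquad\forall\,v\in V,
\end{equation}
where
\begin{equation}\label{pe}
p_\e=(1-\chi_\e)\int_0^1f'\big(u+s(u^\e-u)\big)\,ds,\qquad |p_\e|\le M_2 .
\end{equation}

For $j=1,2,3$, the corrector $\zeta^j_\e\in V$ is the function with zero mean whose flux $\sigma^j_\e$ satisfies
\begin{equation}\label{corr}
\sigma^j_\e:=k_\e\nabla\zeta^j_\e-\tk h_\e e_j,\qquad \int_\Omega\sigma^j_\e\cdot\nabla v=0\quad\forall\,v\in V .
\end{equation}
Here $e_1,e_2,e_3$ is the canonical basis of $\R^3$. The corrector exists and is unique by the Lax--Milgram theorem and the Poincar\'e--Wirtinger inequality. The choice $v=\zeta^j_\e$ gives
\begin{equation}\label{zb}
\|\nabla\zeta^j_\e\|\le\tk/k_1 ,
\end{equation}
so $\sigma^j_\e$ is also bounded in $L^2(\Omega)$.

\begin{proposition}\label{rellich}
Assume \eqref{Hom}, \eqref{Hk}. Then, as $\e\to0$,
\[
\rho_\e:=\|h_\e\|_{V'}+\sum_{j=1}^3\big(\|\zeta^j_\e\|+\|\sigma^j_\e\|_{V'}\big)\to0 .
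\]
\end{proposition}

\begin{proof}
A family that is bounded in $L^2(\Omega)$ and vanishes outside $\omega_\e$ tends weakly to zero, because $\|\psi\|_{L^2(\omega_\e)}\to0$ for every $\psi\in L^2(\Omega)$. This applies to $h_\e$ and to
\[
\sigma^j_\e-k_0\nabla\zeta^j_\e=-\tk\big(\chi_\e\nabla\zeta^j_\e+h_\e e_j\big).
\]
By \eqref{corr} it follows that $\int_\Omega\nabla\zeta^j_\e\cdot\nabla v\to0$ for every $v\in V$. Since $\zeta^j_\e$ has zero mean, this says that $\zeta^j_\e\rightharpoonup0$ in $V$. Hence also $\sigma^j_\e\rightharpoonup0$ in $L^2(\Omega)$. The compactness of the embeddings $V\subset L^2(\Omega)\subset V'$ concludes the proof.
\end{proof}

The next estimate is the central step of the paper.

\begin{proposition}\label{main}
Assume \eqref{Hf}--\eqref{Hk}. Then $\|w_\e\|_E$ is bounded and, as $\e\to0$,
\begin{equation}\label{strong}
\|w_\e\|_{L^\infty(0,T;L^2(\Omega))}+\Big\|\nabla w_\e-\sum_{j=1}^3\partial_ju\,\nabla\zeta^j_\e\Big\|_{L^2(K_0\times(0,T))}\to0 .
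\end{equation}
\end{proposition}

\begin{proof}
Since $\|h_\e\|=1$ and $\nabla u$ is bounded on $K_0\times[0,T]$, the bound on $\|w_\e\|_E$ follows from \eqref{eqw} and \eqref{energy}.

Fix $\delta>0$. By the Weierstrass theorem there is a vector field $G=(G_1,G_2,G_3)$, polynomial in $(x,t)$, with $|\nabla u-G|\le\delta$ on $K_0\times[0,T]$. Below, $C$ is independent of $\e$, $\delta$ and $G$, while $C_G$ may depend on $G$ but not on $\e$. We omit the index $\e$ and set
\[
z=\sum_jG_j\zeta^j,\qquad r=w-z .
\]
Both functions belong to $\W$. As the correctors do not depend on time,
\begin{equation}\label{zsmall}
\|z(t)\|+\|z_t(t)\|\le C_G\,\rho\qquad\forall\,t\in[0,T].
\end{equation}
The definition of $\sigma^j$, and \eqref{corr} with test function $G_jv$, give respectively
\[
k\nabla z=\tk hG+\sum_j\big(G_j\sigma^j+k\zeta^j\nabla G_j\big),\qquad
\int_\Omega G_j\sigma^j\cdot\nabla v=-\int_\Omega v\,\sigma^j\cdot\nabla G_j .
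\]
Inserting $w=r+z$ in \eqref{eqw}, we therefore see that $r$ solves \eqref{lin} with $r(0)=-z(0)$ and
\[
\langle F,v\rangle=\tk\int_\Omega h(\nabla u-G)\cdot\nabla v+\int_\Omega hf(u)v-\int_\Omega(z_t+pz)v
+\sum_j\int_\Omega\big(v\sigma^j-k\zeta^j\nabla v\big)\cdot\nabla G_j .
\]
In absolute value, the first term is at most $\tk\delta\|v\|_V$. Each of the others is at most $C_G\rho\|v\|_V$. Indeed, for the third we use \eqref{zsmall}, while
\[
\Big|\int_\Omega hf(u)v\Big|\le M_1\int_\Omega h|v|\le M_1\|h\|_{V'}\|v\|_V,
\]
\[
\Big|\int_\Omega\big(v\sigma^j-k\zeta^j\nabla v\big)\cdot\nabla G_j\Big|
\le\|\sigma^j\|_{V'}\|v\nabla G_j\|_V+C_G\|\zeta^j\|\,\|\nabla v\| .
\]
The energy inequality \eqref{energy} now yields
\[
\|r\|_E\le C\delta+C_G\,\rho .
\]
Finally, $w=r+z$ and
\[
\nabla w-\sum_j\partial_ju\,\nabla\zeta^j=\nabla r+\sum_j(G_j-\partial_ju)\nabla\zeta^j+\sum_j\zeta^j\nabla G_j .
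\]
By \eqref{zb} and \eqref{zsmall}, the left-hand side of \eqref{strong} is thus at most $C\delta+C_G\rho_\e$. We let $\e\to0$, using Proposition \ref{rellich}, and then $\delta\to0$.
\end{proof}

\section{The asymptotic formula}

Let $\Phi\in\W$ be any solution, in the sense of distributions, of
\begin{equation}\label{PPhi}
\begin{cases}
\Phi_t+k_0\Delta\Phi-f'(u)\Phi=0 & \text{in } Q,\\
\Phi(T)=0 & \text{in }\Omega .
\end{cases}
\end{equation}
No boundary condition is imposed. The normal derivative of $\Phi$ is understood, as usual, through Green's formula
\begin{equation}\label{green}
\int_{\partial\Omega}k_0\frac{\partial\Phi}{\partial\n}\,v=\int_\Omega\big(k_0\nabla\Phi\cdot\nabla v+f'(u)\Phi v\big)-\langle\Phi_t,v\rangle,\qquad v\in V .
\end{equation}
This class contains the solutions that are $C^1$ up to the boundary, as well as the variational solutions with Neumann data in $L^2(\partial\Omega\times(0,T))$ used for the reconstruction in \cite{BCCMR}. By Proposition \ref{reg}, applied to $y(t)=\Phi(T-t)$, the functions $\Phi$ and $\nabla\Phi$ are continuous on $K_0\times[0,T]$.

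We can now state \cite[Theorem 5.1]{BCCMR} in our setting.

\begin{theorem}\label{expansion}
Assume \eqref{Hf}--\eqref{Hk}, and let $u$ and $u^\e$ solve \eqref{P0} and \eqref{Pe}. Every sequence of values of $\e$ tending to zero has a subsequence $\e_n$ with the following property. There exist a regular Borel probability measure $\mu$, supported in $K_0$, and a symmetric matrix $\M$ with entries in $L^2(\Omega,d\mu)$ such that, for every solution $\Phi$ of \eqref{PPhi}, as $n\to\infty$,
\begin{equation}\label{formula}
\int_0^T\!\!\int_{\partial\Omega}k_0\frac{\partial\Phi}{\partial\n}(u^{\e_n}-u)
=|\omega_{\e_n}|\left\{\int_0^T\!\!\int_\Omega\Big(\tk\,\M\nabla u\cdot\nabla\Phi+f(u)\Phi\Big)\,d\mu\,dt+o(1)\right\}.
\end{equation}
The subsequence, $\mu$ and $\M$ do not depend on time, nor on $T$, $f$, $u_0$ or $\Phi$.
\end{theorem}

Before proving the theorem we construct $\mu$ and $\M$, following \cite{CV}. Only the stationary problem \eqref{corr} is involved.

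\begin{proposition}\label{tensor}
Assume \eqref{Hom}, \eqref{Hk}. Every sequence of values of $\e$ tending to zero has a subsequence along which, for all $\varphi\in C(K_0)$,
\begin{equation}\label{meas}
\int_{K_0}\varphi\,h_\e^2\to\int_{K_0}\varphi\,d\mu,\qquad
\int_{K_0}\varphi\,\big(h_\e^2\delta_{ij}+h_\e\partial_i\zeta^j_\e\big)\to\int_{K_0}\varphi\,\M_{ij}\,d\mu ,
\end{equation}
where $\mu$ is a regular Borel probability measure on $K_0$ and $\M_{ij}=\M_{ji}\in L^2(K_0,d\mu)$.
\end{proposition}

\begin{proof}
The $h_\e^2\,dx$ are probability measures on $K_0$, and by \eqref{zb}
\[
\Big|\int_{K_0}\varphi\,h_\e\partial_i\zeta^j_\e\Big|\le\frac{\tk}{k_1}\Big(\int_{K_0}\varphi^2h_\e^2\Big)^{1/2}.
\]
Along a subsequence, $h_\e^2\,dx$ and $h_\e\partial_i\zeta^j_\e\,dx$ therefore converge weakly$^*$ in $C(K_0)'$ to a probability measure $\mu$ and to measures $\nu_{ij}$ with $|\int\varphi\,d\nu_{ij}|\le(\tk/k_1)\|\varphi\|_{L^2(d\mu)}$. By the Riesz theorem, $d\nu_{ij}=N_{ij}\,d\mu$ with $N_{ij}\in L^2(K_0,d\mu)$. We set $\M_{ij}=\delta_{ij}+N_{ij}$.

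If $\varphi$ is a polynomial, \eqref{corr} for $\sigma^i_\e$, with $v=\varphi\zeta^j_\e$, reads
\[
\tk\int_\Omega\varphi\,h_\e\partial_i\zeta^j_\e=\int_\Omega\varphi\,k_\e\nabla\zeta^i_\e\cdot\nabla\zeta^j_\e+\int_\Omega\zeta^j_\e\,\sigma^i_\e\cdot\nabla\varphi .
\]
The first term on the right is symmetric in $i,j$, and the second tends to zero by Proposition \ref{rellich}. Since polynomials are dense in $C(K_0)$, we get $\nu_{ij}=\nu_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $\e$ run along the subsequence of Proposition \ref{tensor}, and extend $\mu$ by zero to $\Omega$. Take $v=w_\e$ in \eqref{green} and $v=\Phi$ in \eqref{eqw}, and integrate in time. Since $w_\e(0)=\Phi(T)=0$, we have $-\int_0^T\langle\Phi_t,w_\e\rangle=\int_0^T\langle\partial_tw_\e,\Phi\rangle$. Recalling that $k_0-k_\e=\tk\chi_\e$ and dividing by $|\omega_\e|^{1/2}$, we obtain
\begin{equation}\label{exact}
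\frac1{|\omega_\e|}\int_0^T\!\!\int_{\partial\Omega}k_0\frac{\partial\Phi}{\partial\n}(u^\e-u)
=\int_Q\Big(\tk\big(h_\e^2\nabla u+h_\e\nabla w_\e\big)\cdot\nabla\Phi+h_\e^2f(u)\Phi\Big)+R_\e,
\end{equation}
where
\[
R_\e=|\omega_\e|^{-1/2}\int_Q\big(f'(u)-p_\e\big)w_\e\Phi .
\]
By \eqref{pe}, $|f'(u)-p_\e|$ is at most $M_2$ in $\omega_\e$ and at most $C|u^\e-u|$ outside. Hence, by H\"older's inequality and the embedding $V\subset L^4(\Omega)$,
\begin{align*}
|R_\e|&\le C\int_Q\big(h_\e+|w_\e|\big)|w_\e|\,|\Phi|\\
&\le C\|w_\e\|_{L^\infty(0,T;L^2(\Omega))}\Big(\|\Phi\|_{C(K_0\times[0,T])}+\|w_\e\|_{L^2(0,T;V)}\|\Phi\|_{L^2(0,T;V)}\Big),
\end{align*}
which tends to zero by Proposition \ref{main}.

Moreover, $h_\e\nabla\Phi$ is bounded in $L^2(Q)$ and vanishes outside $K_0\times(0,T)$. By \eqref{strong}, replacing $\nabla w_\e$ with $\sum_j\partial_ju\nabla\zeta^j_\e$ in \eqref{exact} thus produces an error $o(1)$. The right-hand side of \eqref{exact} becomes
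\[
\tk\sum_{i,j}\int_{K_0}\big(h_\e^2\delta_{ij}+h_\e\partial_i\zeta^j_\e\big)\Big(\int_0^T\partial_ju\,\partial_i\Phi\,dt\Big)dx
+\int_{K_0}h_\e^2\Big(\int_0^Tf(u)\Phi\,dt\Big)dx+o(1).
\]
The integrals in time are continuous functions on $K_0$, so \eqref{meas} gives \eqref{formula}.
\end{proof}

\begin{remark}
The matrix $\M$ is the polarization tensor of \cite{BCCMR}. Indeed, by \eqref{corr}, the function $v^{(j)}_\e=x_j+|\omega_\e|^{1/2}\zeta^j_\e$ solves ${\rm div}(k_\e\nabla v^{(j)}_\e)=0$ in $\Omega$ with $\partial v^{(j)}_\e/\partial\n=\n_j$. Up to an additive constant, it is the auxiliary function used there, and \eqref{meas} says that $|\omega_\e|^{-1}\chi_\e\,dx\to d\mu$ and $|\omega_\e|^{-1}\chi_\e\,\partial_iv^{(j)}_\e\,dx\to\M_{ij}\,d\mu$ weakly$^*$.
\end{remark}

\section{Conclusions and perspectives}

The asymptotic formula follows from Green's identity and the corrector estimate \eqref{strong}. The proof uses no regularity up to the boundary and no H\"older estimate for the equation with discontinuous coefficients, which is why a Lipschitz domain suffices. It also gives a strong approximation of $\nabla u^\e$ inside the inclusion, whereas the reciprocity identity determines only a weak limit.

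Since it rests on compactness, the argument gives $\|u^\e-u\|_{L^2(Q)}=o(|\omega_\e|^{1/2})$, without the power rate of the intermediate estimate in \cite[Proposition 4.1]{BCCMR}. That rate is not part of the theorem, whose remainder is $o(|\omega_{\e_n}|)$. It would be natural to apply the same method to anisotropic conductivities and to the coupled system of \cite{BCR}, which we have not considered here.

\section{Appendix - Proof of Proposition \ref{reg}}

\begin{proof}
For $\eta\in C_c^\infty(\Omega)$, the function $\eta y$, extended by zero, is the finite energy solution of the heat equation in $\R^3\times(0,T)$ with diffusivity $k_0$, zero initial value and source
\[
S=\eta(g-cy)-2k_0\nabla\eta\cdot\nabla y-k_0\,y\,\Delta\eta .
\]
Let $\Gamma$ be the corresponding heat kernel, and set $\Gamma$ and $S$ equal to zero for $t\notin(0,T)$. By Duhamel's formula, $\eta y=\Gamma*S$ and $\nabla(\eta y)=\nabla\Gamma*S$ for $0<t<T$, the convolutions being taken in $\R^4$. By scaling,
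\[
\|\Gamma(t)\|_{L^{6/5}(\R^3)}=Ct^{-1/4},\qquad \|\nabla\Gamma(t)\|_{L^{6/5}(\R^3)}=Ct^{-3/4},
\]
so that $\Gamma,\nabla\Gamma\in L^{6/5}(\R^4)$. Convolution with a function in $L^{6/5}(\R^4)$ maps $L^2$ into $L^3$, $L^3$ into $L^6$, and $L^6$ into the continuous functions. Now $S\in L^q(\R^4)$ for every $\eta$ as soon as $y,\nabla y\in L^q(K\times(0,T))$ for every compact $K\subset\Omega$. The latter holds for $q=2$ by assumption. As $\eta$ is arbitrary, it then holds for $q=3$, and hence for $q=6$. A third application shows that $y$ and $\nabla y$ are continuous on $\Omega\times[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari, H. Kang, \emph{Reconstruction of Small Inhomogeneities from Boundary Measurements}, Lecture Notes in Math. 1846, Springer, 2004.

\bibitem{BCCMR} E. Beretta, C. Cavaterra, M.C. Cerutti, A. Manzoni, L. Ratti, On the inverse problem of detecting cardiac ischemias: theoretical analysis and numerical reconstruction, arXiv:1701.07809 (2017). Published as: An inverse problem for a semilinear parabolic equation arising from cardiac electrophysiology, \emph{Inverse Problems} 33 (2017), 105008. Statement numbers refer to the arXiv version.

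\bibitem{BCR} E. Beretta, C. Cavaterra, L. Ratti, On the determination of ischemic regions in the monodomain model of cardiac electrophysiology from boundary measurements, arXiv:1906.06760 (2019).

\bibitem{BCMP} E. Beretta, M.C. Cerutti, A. Manzoni, D. Pierotti, On a semilinear elliptic boundary value problem arising in cardiac electrophysiology, arXiv:1412.7395 (2014).

\bibitem{BFM} S. Brahim-Otsmane, G.A. Francfort, F. Murat, Correctors for the homogenization of the wave and heat equations, \emph{J. Math. Pures Appl.} 71 (1992), 197--231.

\bibitem{CO} Y. Capdeboscq, S.C.Y. Ong, Extending representation formulas for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities, \emph{C. R. Math.} 360 (2022), 127--150.

\bibitem{CV} Y. Capdeboscq, M.S. Vogelius, A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction, \emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 159--173.

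\bibitem{CPS} P. Colli Franzone, L.F. Pavarino, S. Scacchi, \emph{Mathematical Cardiac Electrophysiology}, Springer, 2014.

\bibitem{DL} R. Dautray, J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{FV} A. Friedman, M. Vogelius, Identification of small inhomogeneities of extreme conductivity by boundary measurements: a theorem on continuous dependence, \emph{Arch. Rational Mech. Anal.} 105 (1989), 299--326.

\bibitem{GS} P. Gangl, K. Sturm, A simplified derivation technique of topological derivatives for quasi-linear transmission problems, arXiv:1907.13420 (2019).

\bibitem{LSU} O.A. Lady\v{z}enskaja, V.A. Solonnikov, N.N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{MT} F. Murat, L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

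\bibitem{S} K. Sturm, Topological sensitivities via a Lagrangian approach for semi-linear problems, arXiv:1803.00304 (2018).

\end{thebibliography}

\end{document}
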